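\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\scri}{\mathscr I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\pp}{\partial}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\Oi}{O_\infty}

\title[Yang--Mills scattering across spatial infinity]{Yang--Mills scattering across spatial infinity:\\ Memory and the failure of antipodal matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

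\begin{abstract}
We show that the soft charges of classical non-Abelian Yang--Mills theory are not conserved. For $SU(N)$ with $N\ge3$ we construct a finite-energy solution on Minkowski space, smooth up to past and future null and timelike infinity, whose incoming and outgoing electric fluxes at spatial infinity are nowhere conjugate. Thus antipodal matching fails, and the dynamics does not preserve the flux superselection sectors of the null phase space. It does not even permute them.

We also find the law that replaces antipodal matching. The connection and flux at the late end of past null infinity determine a scale-invariant solution, which is a Yang--Mills--Higgs field on three-dimensional de Sitter space. With no smallness or symmetry assumption, a solution has outgoing data near spatial infinity if and only if this field is regular in the future, and the field then determines the outgoing connection and flux. Finally, for every compact semisimple group and generic small incoming memory, the flux diverges logarithmically and there are no outgoing data.
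\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The reading of soft theorems as Ward identities \cite{Str14,HMS,Str18} rests on a conservation law of the classical theory. A gauge field on Minkowski space has an electric flux $f^-$ through the sphere at the late end of past null infinity $\scri^-$. It has another, $f^+$, through the sphere at the early end of future null infinity $\scri^+$. Both spheres lie at spatial infinity $i^0$, and the law states that
\begin{equation}\label{eq:matching}
f^+=f^-\circ\Upsilon,
\end{equation}
where $\Upsilon$ is the antipodal map. Pairing \eqref{eq:matching} with a gauge parameter gives the conservation of the soft charges.

For Maxwell fields, \eqref{eq:matching} follows from the field equations and regularity at null infinity \cite{Her,CE,Pra}. For non-Abelian fields, matching is either imposed or taken to hold for solutions that are regular enough at $i^0$ \cite{HMS,PSW}. Riello and Schiavina \cite{RS} gave the question a Hamiltonian form. They proved that the reduced phase space of a null hypersurface is a union of symplectic leaves, the \emph{superselection sectors}, labelled by gauge orbits of the flux. They then suggested that soft charge conservation means that evolution stays inside a sector, and left this dynamical statement open \cite[Section 7.1.2]{RS}.

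We answer the question for the full nonlinear equations. Call the pair formed by the connection and the flux on one of the two spheres a \emph{corner datum}.
\begin{enumerate}
\item \emph{Conservation fails.} For $SU(N)$ with $N\ge3$ there is a solution, smooth up to $\scri^\pm$ and $i^\pm$, for which $\operatorname{tr}(-if^-)^3$ is a positive constant and $\operatorname{tr}(-if^+)^3$ is a negative one (Theorem \ref{thm:violation}). A single incoming sector contains solutions that leave in different outgoing sectors (Corollary \ref{cor:sectors}).
\item \emph{A nonlinear law takes its place.} The incoming corner datum alone decides whether there is an outgoing one, and determines it when there is (Theorem \ref{thm:law}). The rest of the radiation is arbitrary and may be large. The law reduces to \eqref{eq:matching} when the corner datum is Abelian.
\item \emph{Generically there is nothing to match.} For every compact semisimple group and an open dense set of small incoming corner data, the flux diverges logarithmically on the way to $\scri^+$ (Theorem \ref{thm:obstruction}). The same is true among data with no magnetic flux.
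\end{enumerate}
In particular, there is no scattering map from the Ashtekar--Streubel phase space \cite{AS} of $\scri^-$ to that of $\scri^+$ on any neighbourhood of the vacuum that allows memory.

\subsection{A note on earlier work}
The closest earlier result we know is due to Tanzi and Giulini \cite{TG}. They found that the parity conditions at $i^0$ needed for a Hamiltonian formulation exclude colour charges, and that the relaxation which works for Maxwell fields seems to have no non-Abelian analogue. Their analysis concerns the phase space of a spacelike slice and does not compare $f^-$ with $f^+$. Yang--Mills fields at $i^0$ are also discussed in \cite{KM}, and \cite{FL} remarks that self-interaction at $i^0$ makes non-Abelian matching subtle. Logarithms at null infinity are studied for the Maxwell--scalar system in \cite{MPV}, and in connection with matching in \cite{FH,KK}.

On the analytic side, smooth solutions exist globally \cite{EM,CS}. Baez \cite{Bae} built a scattering operator for fields that extend across $i^0$, and these have zero flux there. The global decay estimates of \cite{WYY} for non-Abelian fields use weighted energies that are infinite for an $r^{-2}$ tail. Scattering with charge is treated for an Abelian gauge group in \cite{DMWY}. To our knowledge, \eqref{eq:matching} had been neither proved nor disproved for a non-Abelian group.

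\subsection{Specifics}
A field with non-zero flux has curvature of size $r^{-2}$ at $i^0$. At this rate the linear and nonlinear terms of the equations are equally large. The leading field is therefore a scale-invariant solution of the full Yang--Mills equations. Equivalently, it is a connection coupled to an adjoint scalar on the unit spacelike hyperboloid $dS_3$.

In Maxwell theory, a scale-invariant field that is regular at $\scri^-$ is odd under total reflection of Minkowski space. Hence it is regular at $\scri^+$ and satisfies \eqref{eq:matching}. The bracket of two odd fields is even, so this argument has no non-Abelian version.

To turn this observation into theorems, we write the equations near $i^0$ as a symmetric hyperbolic system whose data at $\scri^-$ are the Ashtekar--Streubel fields. One weighted energy identity then serves twice. Run forwards, it shows that the solution converges at $i^0$ to the scale-invariant one. Run backwards, it recovers data at null infinity from this convergence. The counterexample is the ground state of a variational problem. The generic divergence comes from an analytic function of the corner datum, which we show to be non-zero at third order.

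Several tools are borrowed. The hyperboloid at $i^0$ goes back to \cite{AH}, and we solve from a singular time by the Fuchsian method, as in \cite{Ren}. The weights are related to those of \cite{DR}. A self-similar limit is extracted from null data for the Einstein equations in \cite{RSR}. The spherically symmetric ans\"atze are of the kind used in \cite{Wit,COFN}.

\subsection{A note on scope}
The results are classical. Matching does hold to first order in the corner datum, so they do not contradict the tree-level theorem for one soft gluon. Theorem \ref{thm:law} concerns the parts of $\scri^\pm$ near $i^0$, which are the parts that define the charges.

Three questions remain open. We have no smooth counterexample for $SU(2)$, although Theorem \ref{thm:obstruction} applies to that group. Our counterexample allows magnetic flux at the corners, as \cite{RS} does, and we do not know whether one exists without it. Finally, we prove genericity of the divergence only for small corner data.

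\subsection{Structure of the paper}
Section \ref{sec:framework} defines the asymptotic data. Section \ref{sec:setup} sets up the equations and the scale-invariant solutions. The main theorems are stated in Section \ref{sec:results}. Sections \ref{sec:first} and \ref{sec:second} prove the matching law in two stages. Sections \ref{sec:violation} and \ref{sec:obstruction} prove the other two theorems. Appendix \ref{app:data} constructs solutions with prescribed incoming data.

\section{Theoretical framework}\label{sec:framework}

Throughout, $G$ is a non-trivial, compact, connected, semisimple matrix group, and its Lie algebra $\fg$ carries an invariant inner product. Gauge transformations act by $A^h=h^{-1}Ah+h^{-1}dh$. A \emph{solution} is a smooth connection whose curvature $F$ satisfies $d_A{\star}F=0$.

We use polar coordinates $(t,r,\omega)$ on Minkowski space, with $\omega$ in the unit sphere $S$. The metric of $S$ is $\gamma$ and its area form is $\epsilon_{ij}$. Set
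\[
u=t-r,\qquad v=t+r,\qquad \cR=\{u<0<v\},\qquad E=r^2F_{tr}.
\]

\subsection{Data at null infinity}
We call a quantity $\Oi(\varrho)$ if it is $O(\varrho)$ and so is each of its iterated Lie derivatives along $u\pp_u$, $v\pp_v$ and the rotation fields. Forms on $S$ are measured with $\gamma$.

\begin{definition}[Corner data]\label{def:corner}
A \emph{corner datum} is a pair $z=(a,f)$ in
\[
\mathcal Q=\Omega^1(S,\fg)\times C^\infty(S,\fg).
\]
The group $C^\infty(S,G)$ acts on $a$ as on a connection, and on $f$ by conjugation.

A solution $A$ has \emph{incoming corner datum} $z$ if there are $v_0\ge1$, $\delta>\frac12$ and a gauge on $\{u<0,\ v\ge v_0\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $A=\hat A+\Phi\,dv/v$, where $\hat A$ has only angular components.
\item There are smooth fields $\sa(v,\omega)$ and $\se(v,\omega)$ such that, on each strip $v_0\le v\le v_1$, the quantities $\hat A-\sa$, $\Phi$ and $E-\se$ are $\Oi(|u|^{-\delta})$ as $u\to-\infty$.
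\item $\sa-a$ and $\se-f$ are $\Oi(v^{-\delta})$ as $v\to\infty$.
\end{enumerate}
Let $\Theta$ be time reflection. The solution has \emph{outgoing corner datum} $(a,f)$ if $\Theta^*A$ has incoming corner datum $(a,-f)$. The sign makes $f$ the limit of $E$ in both cases.
\end{definition}

\begin{remark}[Fall-off]
These conditions hold with $\delta=1$ if $A$ extends smoothly to $\scri^-$ and the radiation vanishes there for large $v$. They also allow corrections of order $r^{-1}\log^k r$. The constants in (ii) may depend on $v_1$, so no regularity is assumed at $i^0$.
\end{remark}

\begin{remark}[Superselection sectors]
The field $\sa$ is the Ashtekar--Streubel field. The pair $(\sa,\se)$ obeys the Gauss constraint
\begin{equation}\label{eq:gauss}
\pp_v\se+\nabla^i\pp_v\sa_i+[\sa^i,\pp_v\sa_i]=0 .
\end{equation}
Suppose that $\se$ vanishes at early times. Then, up to sign, $f$ is the momentum map of the soft gauge group $C^\infty(S,G)$, which defines non-Abelian memory in \cite[Section 7.2]{RS}. The superselection sector is labelled by the orbit of $f$ under this group.
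\end{remark}

\subsection{The Cauchy problem}
We use conformal invariance of the equations together with the following result. The case of Minkowski space is in \cite{EM}.

\begin{theorem}[Chru\'sciel--Shatah \cite{CS}]\label{thm:CS}
Let $\Sigma$ be a smooth spacelike Cauchy surface of a smooth, globally hyperbolic, four-dimensional spacetime. Smooth Yang--Mills Cauchy data on $\Sigma$ that satisfy the Gauss constraint extend to a global smooth solution. The data on an open subset of $\Sigma$ determine the solution, up to gauge, on its domain of dependence.
\end{theorem}

\section{Yang--Mills theory near spatial infinity: geometric setup}\label{sec:setup}

\subsection{The field equations}
On $\cR$ put
\[
x=\log v,\qquad \tau=\tfrac12\log(v/|u|),\qquad \sigma=x-\tau,\qquad s=1/\cosh\tau .
\]
Then $t/r=\tanh\tau$, and the Minkowski metric is $e^{2\sigma}$ times
\begin{equation}\label{eq:metric}
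d\sigma^2-d\tau^2+\cosh^2\!\tau\,\gamma=dx^2-2\,dx\,d\tau+\cosh^2\!\tau\,\gamma .
\end{equation}
This is the metric of $\R\times dS_3$, and the level sets of $\tau$ are Cauchy surfaces. Unless stated otherwise, we use the coordinates $(\tau,x,\omega)$. In them $\pp_\tau=-2u\pp_u$, and $\pp_x$ generates dilations.

Take a gauge in which $A=\hat A+\Phi\,dx$, and put $D=\nabla+[\hat A,\cdot]$ and $D_x=\pp_x+[\Phi,\cdot]$. The curvature components are
\[
F_{\tau x}=\pp_\tau\Phi=s^2E,\quad F_{\tau i}=\pp_\tau\hat A_i=:\beta_i,\quad F_{xi}=\pp_x\hat A_i-D_i\Phi=:\alpha_i,\quad F_{ij}=:B\epsilon_{ij}.
\]
The $x$-, angular and $\tau$-components of the Yang--Mills equations are
\begin{gather}
\pp_\tau E=D^i\beta_i,\qquad \pp_\tau(\alpha+\beta)_j+D_x\beta_j=s^2\epsilon^i{}_jD_iB,\label{eq:YM}\\
\mathsf G:=D_xE+D^i(\alpha+\beta)_i=0.\label{eq:G}
\end{gather}
The Bianchi identities give $\pp_\tau\alpha_j=D_x\beta_j-s^2D_jE$ and $\pp_\tau B=\epsilon^{ij}D_i\beta_j$. We eliminate $\alpha$ and set $q=\beta/s$. The tuple $X=(\hat A,\Phi,E,B,q)$ then solves
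\begin{equation}\label{eq:system}
\begin{gathered}
\pp_\tau\hat A=sq,\qquad \pp_\tau\Phi=s^2E,\qquad \pp_\tau E=sD^iq_i,\qquad \pp_\tau B=s\epsilon^{ij}D_iq_j,\\
(\pp_\tau+2\pp_x)q_j=\tanh\tau\,q_j-2[\Phi,q_j]+s\,(D_jE+\epsilon^i{}_jD_iB).
\end{gathered}
\end{equation}

Conversely, let $X$ solve \eqref{eq:system}. The difference between $B\epsilon$ and the curvature of $\hat A$ is independent of $\tau$. Where it vanishes, \eqref{eq:YM} holds, and the identity $d_Ad_A{\star}F=0$ gives $\pp_\tau\mathsf G=0$. So both constraints propagate at fixed $x$.

Let $\Pi$ be the projection onto the component $q$. We abbreviate \eqref{eq:system} as
\begin{equation}\label{eq:abstract}
\pp_\tau X=\mathsf LX+s\,\mathsf N(X)+\mathsf R(X,X),\qquad \mathsf L=(\tanh\tau-2\pp_x)\Pi+s\,\mathsf D .
\end{equation}
Here $\mathsf D$ collects the terms containing $\nabla$. It is formally skew-adjoint on $S$ and commutes with rotations. The only non-zero component of $\mathsf R(X,X')$ is $-2[\Phi,q']$, in the $q$-slot. The remainder $\mathsf N$ is a rotation-invariant polynomial of degree two. It has no constant term and no derivatives, and its coefficients are bounded in $\tau$.

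\subsection{The energy identity}
Let $Z^I$ range over products of Lie derivatives along $\pp_x$ and the three rotation fields. For $\lambda\ge0$ and an interval $J=[x_1(\tau),x_2(\tau)]$, put
\[
\|Y\|_k^2=\sum_{|I|\le k}\int_J\int_Se^{2\lambda x}|Z^IY|^2,
\]
and write $\langle\cdot,\cdot\rangle_k$ for the associated inner product.

\begin{lemma}[Energy identity]\label{lem:energy}
If $\pp_\tau Y=\mathsf LY+\mathsf F$, then
\begin{gather*}
\frac12\frac d{d\tau}\|Y\|_k^2=(\tanh\tau+2\lambda)\|\Pi Y\|_k^2+\langle Y,\mathsf F\rangle_k+\mathsf b_2-\mathsf b_1,\\
\mathsf b_j=e^{2\lambda x_j}\sum_{|I|\le k}\int_S\Big(\tfrac12\dot x_j|Z^IY|^2-|Z^I\Pi Y|^2\Big)\Big|_{x=x_j}.
\end{gather*}
In particular, $\mathsf b_j\le0$ if $\dot x_j=0$, and $\mathsf b_j\ge0$ if $\dot x_j=2$.
\end{lemma}

\begin{proof}
The $Z^I$ commute with $\mathsf L$. The term with $\mathsf D$ integrates to zero on $S$. Integrating the term with $\pp_x$ by parts gives the formula.
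\end{proof}

Applied to the difference of two solutions, the lemma gives uniqueness for \eqref{eq:system}, with propagation speeds in $x$ between $0$ and $2$. For $J\subset[0,\infty)$ of length at least one, we will also use the standard Sobolev product estimates
\begin{equation}\label{eq:products}
\begin{aligned}
\|YY'\|_k&\le C\|Y\|_k\|Y'\|_k &&(k\ge2),\\
\|YY'\|_k&\le C(\|Y\|_k\|Y'\|_{k-1}+\|Y\|_{k-1}\|Y'\|_k)&&(k\ge3),\\
\|Z^I(YY')-YZ^IY'\|_0&\le C\|Y\|_k\|Y'\|_{k-1}&&(k\ge3,\ |I|\le k).
\end{aligned}
\end{equation}
Their constants do not depend on $J$.

\subsection{Scale-invariant solutions}

\begin{lemma}[Solving from $\scri^-$]\label{lem:fuchs}
Let $\sa(x,\omega)$ and $\se(x,\omega)$ be smooth, and either independent of $x$ or compactly supported in $x$. Put $X^0=(\sa,0,\se,b,0)$, where $b\epsilon$ is the curvature of $\sa$ on $S$. For some $\tau_0$, the system \eqref{eq:system} has a smooth solution on $\tau\le\tau_0$ with
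\[
X-X^0=\Oi(e^\tau),\qquad (\hat A-\sa,\ \Phi,\ E-\se)=\Oi(e^{2\tau}).
\]
It is independent of $x$ if the data are. It solves the Yang--Mills equations on any range of $x$ where \eqref{eq:gauss} holds.
\end{lemma}

\begin{proof}
Work in $H^k(S)$ in the first case and in $H^k(\R\times S)$ in the second, with $k\ge2$. The equation $\pp_\tau Y=\mathsf LY$ is symmetric hyperbolic. By the computation in Lemma \ref{lem:energy}, its propagator $\mathsf U(\tau,\tau')$ has norm at most one for $\tau'\le\tau\le0$. Write $X=X^0+Y$ and consider
\begin{equation}\label{eq:duhamel}
Y(\tau)=\int_{-\infty}^\tau\mathsf U(\tau,\tau')\big(s\,\mathsf DX^0+s\,\mathsf N(X^0+Y)+\mathsf R(Y,Y)\big)(\tau')\,d\tau'
\end{equation}
in the norm $\sup_{\tau\le\tau_0}e^{-\tau}\|Y(\tau)\|_{H^k}$. Since $s\le2e^\tau$, the right side is bounded at $Y=0$, uniformly in $\tau_0\le0$. Its Lipschitz constant on any fixed ball is $O(e^{\tau_0})$. So there is a fixed point when $\tau_0$ is negative enough.

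The fixed points for different $k$ agree near $-\infty$. By \eqref{eq:products}, higher regularity persists while the $H^2$ norm is bounded. Hence $X$ is smooth on the interval obtained for $k=2$. The equations bound the $\tau$-derivatives, and the first three equations in \eqref{eq:system} give the rate $e^{2\tau}$. As $\tau\to-\infty$, the constraint on $B$ tends to zero and $\mathsf G$ tends to $v$ times the left side of \eqref{eq:gauss}. Both constraints propagate, which proves the last claim.
\end{proof}

Apply the lemma to $(\sa,\se)=z\in\mathcal Q$. Theorem \ref{thm:CS} for the metric \eqref{eq:metric} extends the solution to $\cR$. Parallel transport along $\pp_\tau$ extends the gauge. By uniqueness for \eqref{eq:system}, the extended tuple is still independent of $x$.

\begin{definition}[Scale-invariant solutions]
We denote this solution by $\sA_-(z)$, and put $\sA_+(a,f)=\Theta^*\sA_-(a,-f)$.
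\end{definition}

Thus $\sA_-(z)$ has incoming corner datum $z$, and $\sA_+(z)$ has outgoing corner datum $z$. Both are invariant under dilations. On $dS_3$ they are pairs formed by a connection and the adjoint scalar $\iota_{\pp_x}\sA_\pm$.

The next proposition shows that every corner datum occurs for a global solution. It is proved in Appendix \ref{app:data}.

\begin{proposition}[Prescribed incoming data]\label{prop:data}
Let $\sa(v,\omega)$ be smooth, zero for $v\le1$ and independent of $v$ for large $v$. Let $\se$ solve \eqref{eq:gauss} and vanish for $v\le1$. Then there is a finite-energy solution on Minkowski space that is flat for $v\le1$ and satisfies Definition \ref{def:corner} with these $\sa$ and $\se$.

Moreover, for any $v_1$ and $z\in\mathcal Q$, one can change $\sa$ on $v>v_1$ so that the incoming corner datum is $z$.
\end{proposition}

\section{Scattering of superselection sectors}\label{sec:results}

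\begin{theorem}[The matching law]\label{thm:law}
Let $A$ be a solution on Minkowski space with incoming corner datum $z^-=(a^-,f^-)$.
\begin{enumerate}[label=(\roman*)]
\item In the gauge of Definition \ref{def:corner}, the pull-backs of $A$ under dilation by $\rho$ converge to $\sA_-(z^-)$ in $C^\infty_{\mathrm{loc}}(\cR)$ as $\rho\to\infty$.
\item $A$ has outgoing corner datum $z^+=(a^+,f^+)$ if and only if $\sA_-(z^-)$ and $\sA_+(z^+)$ are gauge equivalent on $\cR$. This condition determines $z^+$ up to the action of $C^\infty(S,G)$.
\item If $z^-$ takes values in an Abelian subalgebra, then $A$ has outgoing corner datum $(-\Upsilon^*a^-,\,f^-\circ\Upsilon)$.
\item If $f^-=0$ and $A$ has an outgoing corner datum, then $f^+=0$.
\end{enumerate}
\end{theorem}

\begin{remark}[What is conserved]
The object shared by $\scri^-$ and $\scri^+$ is the gauge class of the scale-invariant solution. It depends on the whole pair $(a^-,f^-)$, whereas a superselection sector records only the orbit of $f^-$. In (iii), the solution $A$ itself need not be Abelian.
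\end{remark}

\begin{theorem}[Non-conservation of soft charges]\label{thm:violation}
Let $G=SU(N)$ with $N\ge3$, and let
\[
\Lambda(\omega)=i\big(\omega\omega^{\mathsf T}-\tfrac13\mathbf 1_3\big)\in\mathfrak{su}(3)\subset\mathfrak{su}(N).
\]
There are $\mu>0$ and a solution on Minkowski space, of finite and arbitrarily small energy, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It extends smoothly, in suitable gauges, to $\scri^\pm\cup\{i^\pm\}$ in the Einstein cylinder. Near $i^0$ it is scale invariant, and no radiation crosses $\scri^\pm$ there.
\item Its corner data satisfy $a^+=\Upsilon^*a^-$, $f^-=\mu\Lambda$ and $f^+=-\mu\Lambda$.
\end{enumerate}
In particular, $\operatorname{tr}(-if^-)^3=\frac29\mu^3$ and $\operatorname{tr}(-if^+)^3=-\frac29\mu^3$ everywhere on $S$.
\end{theorem}

These traces are gauge invariant and constant. So \eqref{eq:matching} cannot be restored by a gauge transformation, by transporting the flux along Wilson lines, or by another identification of the spheres. Nor can it be restored by any other rule relating the two orbits:

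\begin{corollary}[No map between sectors]\label{cor:sectors}
Let $G=SU(N)$ with $N\ge3$. There are two finite-energy solutions whose incoming data lie in the same superselection sector and agree on any prescribed half-line $v\le v_1$, but whose outgoing fluxes lie in different gauge orbits. The common part of the data is arbitrary, subject to the hypotheses of Proposition \ref{prop:data}.
\end{corollary}

\begin{proof}
The inclusion $S\subset S^5\subset\mathbb C^3$ is null-homotopic. It therefore lifts through the fibration $SU(3)\to S^5$ to a smooth map with first column $\omega$. This map conjugates $\Lambda$ to the constant $\Lambda_0=\frac i3\operatorname{diag}(2,-1,-1)$. Hence the corner data $(a^-,\mu\Lambda)$ of Theorem \ref{thm:violation} and $(0,\mu\Lambda_0)$ belong to the same sector.

Realise both by Proposition \ref{prop:data}. By Theorem \ref{thm:law}(ii), the first solution has the same outgoing flux $-\mu\Lambda$ as that of Theorem \ref{thm:violation}. By Theorem \ref{thm:law}(iii), the second has outgoing flux $\mu\Lambda_0$.
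\end{proof}

\begin{theorem}[Memory as an obstruction]\label{thm:obstruction}
For every $G$ there are a ball $\mathcal B\subset\mathcal Q$ about $0$, for the $H^4\times H^3$ norm, and a subset $\mathcal U\subset\mathcal B$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In the $C^\infty$ topology, $\mathcal U$ is open and dense in $\mathcal B$, and $\mathcal U\cap\{a=0\}$ is dense in $\mathcal B\cap\{a=0\}$.
\item For each $z\in\mathcal U$ there is $c>0$ such that every solution on Minkowski space with incoming corner datum $z$ satisfies, for all large $\tau$,
\[
\lim_{r\to\infty}\big\|r^2F_{tr}(r\tanh\tau,r,\cdot)\big\|_{L^2(S)}\ge c\,\tau .
\]
Such a solution has no outgoing corner datum.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\tau=\frac12\log(v/|u|)$, the divergence is logarithmic. It makes the gauge-invariant quantity $r^2|F_{tr}|$ unbounded in every neighbourhood of $i^0$, so it does not depend on the fall-off rates chosen in Definition \ref{def:corner}. Every flat connection on $S$ is gauge equivalent to $0$. The slice $a=0$ therefore represents incoming data without magnetic flux at the corner.
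\end{remark}

\section{Crossing spatial infinity: first stage}\label{sec:first}

In this section and the next, $X_*$ is the tuple of $\sA_-(z)$. For $\tau\le0$ it is bounded with all its derivatives, and $\Phi_*,q_*=\Oi(e^\tau)$. We may always lower $\delta$, so we assume $\frac12<\lambda<\delta<1$ and put
\[
\nu=2\lambda-1\in(0,1).
\]

\begin{proposition}[From null to spatial infinity]\label{prop:first}
Let $A$ have incoming corner datum $z$, with exponent $\delta$. Then $X-X_*=\Oi(e^{-\lambda x})$ as $x\to\infty$, uniformly for $\tau$ in compact sets.
\end{proposition}

\begin{proof}
Fix $k\ge2$ and write $\|\cdot\|=\|\cdot\|_k$.

\emph{Step 1: early times.} Let $X^0(x)$ and $X_*^0$ be the limits of $X$ and $X_*$ as $\tau\to-\infty$. Their difference $W=X^0-X^0_*$ is $\Oi(e^{-\delta x})$ and has no $\Phi$- or $q$-component. The tuple $Y=X-X_*-W$ solves $\pp_\tau Y=\mathsf LY+\mathsf F$, with
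\[
\mathsf F=s\,\mathsf DW+s\big(\mathsf N(X_*+W+Y)-\mathsf N(X_*)\big)+\mathsf R(X_*,Y)+\mathsf R(Y,X_*)+\mathsf R(Y,Y).
\]
Take a fixed interval $J=[x_0,x_2]$, with $x_0=\log v_0$ and $x_2\ge x_0+1$. Since $\lambda<\delta$, the norm $\|W\|_{k+1}$ is bounded independently of $x_2$. So for $\tau\le0$,
\[
\|\mathsf F\|\le C(e^\tau+\|Y\|^2),
\]
where $C$ is independent of $x_2$, here and below.

On each strip, $|u|^{-\delta}$ is comparable to $e^{2\delta\tau}$, and $q=\cosh\tau\,\pp_\tau\hat A$. Hence $Y=\Oi(e^{(2\delta-1)\tau})$ there. This has two consequences. First, $-\mathsf b_1\le Ce^{2(2\delta-1)\tau}$. Second, for each $x_2$, the function $y=e^{-\nu\tau}\|Y\|$ tends to zero as $\tau\to-\infty$.

Now $\mathsf b_2\le0$ and $\tanh\tau+2\lambda\le\nu+2e^{2\tau}$. Lemma \ref{lem:energy} gives
\[
\frac{d}{d\tau}y^2\le C\big(e^{2\tau}y^2+e^{(1-\nu)\tau}y+e^{\nu\tau}y^3+e^{4(\delta-\lambda)\tau}\big).
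\]
All four coefficients are integrable at $-\infty$. By continuity, $y\le1$ on $(-\infty,\tau_0]$ for some $\tau_0$ independent of $x_2$. Letting $x_2\to\infty$, we find that $\|X-X_*\|$, taken over $[x_0,\infty)$, is bounded for $\tau\le\tau_0$.

\emph{Step 2: finite times.} Fix $\tau_1>\tau_0$. Now let $Y=X-X_*$ and $J=[x_1+2(\tau-\tau_0),x_2]$, with $x_2$ large. Both boundary terms have the good sign, so
\[
\frac d{d\tau}\|Y\|^2\le C(\|Y\|^2+\|Y\|^3)\qquad\text{on }[\tau_0,\tau_1].
\]
By Step 1, $\|Y(\tau_0)\|$ tends to zero as $x_1\to\infty$, uniformly in $x_2$. For large $x_1$ we conclude that $\|Y\|\le1$ on $[\tau_0,\tau_1]$, for all large $x_2$.

Since $k$ was arbitrary, Sobolev embedding gives the claim for the derivatives $Z^I$. The equations give it for the $\tau$-derivatives.
\end{proof}

\begin{remark}[Uniqueness]\label{rem:unique}
If the tuple $X$ in the proposition is independent of $x$, it equals $X_*$. So $\sA_-(z)$ is the only scale-invariant solution that satisfies Definition \ref{def:corner} with datum $z$. In particular, $z\mapsto\sA_-(z)$ is equivariant under $O(3)$ and $C^\infty(S,G)$. By construction, $\sA_-(z)$ takes values in any subalgebra in which $z$ does.
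\end{remark}

\section{Crossing spatial infinity: second stage}\label{sec:second}

The second stage goes from $i^0$ to $\scri^+$. We state it after a time reflection, so that the same system can be used.

\begin{proposition}[From spatial to null infinity]\label{prop:second}
Let $A=\hat A+\Phi\,dx$ be a solution on $\{u<0,\ v\ge v_0\}$. Suppose that on $\tau=0$ we have $Z^I(X-X_*)=O(e^{-\delta x})$ for all $I$, with $\delta>\frac12$. Then $A$ has incoming corner datum $z$.
\end{proposition}

\begin{proof}
Put $\theta=-\tau\ge0$ and $Y=X-X_*$. Then $\pp_\tau Y=\mathsf LY+\mathsf F$, with
\[
\mathsf F=s\big(\mathsf N(X_*+Y)-\mathsf N(X_*)\big)+\mathsf R(X_*,Y)+\mathsf R(Y,X_*)+\mathsf R(Y,Y).
\]
Take $J=[x_1,x_2-2\theta]$, for as long as its length is at least one. All constants will be independent of $x_2$. As $\theta$ increases, both boundary terms have the good sign, and $\tanh\tau+2\lambda\ge\nu$. Hence
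\begin{equation}\label{eq:backward}
\frac d{d\theta}\|Y\|_k^2+2\nu\|\Pi Y\|_k^2\le2|\langle Y,\mathsf F\rangle_k| .
\end{equation}

\emph{Step 1: boundedness.} For $k=2$, the right side of \eqref{eq:backward} is at most
\[
Ce^{-\theta}(\|Y\|_2^2+\|Y\|_2^3)+C\|Y\|_2\|\Pi Y\|_2^2 .
\]
Fix $x_1$ so large that $\|Y\|_2$ is small at $\theta=0$. While it stays small, the last term is absorbed by the left side. Gronwall's inequality and continuity then show that it does stay small. This proves
\begin{equation}\label{eq:bounded}
\sup_\theta\|Y\|_k^2+\int\|\Pi Y\|_k^2\,d\theta\le C_k
\end{equation}
for $k=2$.

Let $k\ge3$. Denote the $\Phi$-component of $Y$ by $Y_\Phi$. The bracket $[Y_\Phi,Z^I\Pi Y]$ is pointwise orthogonal to $Z^I\Pi Y$. So by \eqref{eq:products}, the right side of \eqref{eq:backward} is at most
\[
Ce^{-\theta}(1+\|Y\|_{k-1})\|Y\|_k^2+C\|\Pi Y\|_k\|Y\|_k\|\Pi Y\|_{k-1}.
\]
If \eqref{eq:bounded} holds for $k-1$, Young's inequality gives
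\[
\frac d{d\theta}\|Y\|_k^2+\nu\|\Pi Y\|_k^2\le C\big(e^{-\theta}+\|\Pi Y\|_{k-1}^2\big)\|Y\|_k^2 .
\]
The coefficient is integrable. By induction, \eqref{eq:bounded} holds for all $k$, with the same $x_1$.

\emph{Step 2: decay of $q$.} By \eqref{eq:bounded}, the last equation of \eqref{eq:system} reads
\[
(\pp_\tau+2\pp_x-\tanh\tau)\Pi Y=-2[Y_\Phi,\Pi Y]+O(e^{-\theta}),
\]
with the error bounded in every norm $\|\cdot\|_k$. All derivatives $Z^IY_\Phi$ are bounded. The same integration by parts and the same orthogonality give
\[
\frac d{d\theta}\|\Pi Y\|_k\le-\nu\|\Pi Y\|_k+C\|\Pi Y\|_{k-1}+Ce^{-\theta},
\]
where the middle term is absent for $k=0$. Since $\nu<1$, induction yields $\|\Pi Y\|_k\le C(1+\theta)^ke^{-\nu\theta}$. Let $x_2\to\infty$ and fix $0<\nu'<\nu$. On $x\ge x_1$ we obtain
\[
Y=\Oi(e^{-\lambda x}),\qquad \Pi Y=\Oi(e^{-\nu'\theta}e^{-\lambda x}).
\]

\emph{Step 3: the limits.} By the first three equations of \eqref{eq:system}, the fields $\hat A$, $\Phi$ and $E$ converge as $\theta\to\infty$. Call the limits $\sa$, $\Phi_0$ and $\se$. On each strip the errors are $\Oi(e^{-(1+\nu')\theta})=\Oi(|u|^{-(1+\nu')/2})$, and $(1+\nu')/2>\frac12$. Moreover, $(\sa,\se)-z$ and $\Phi_0$ are $\Oi(v^{-\lambda})$.

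It remains to remove $\Phi_0$. Solve $\pp_xh=-\Phi_0h$ with $h\to1$ as $x\to\infty$. Then $h$ is independent of $\tau$ and $h-1=\Oi(v^{-\lambda})$. The connection $A^h$ satisfies Definition \ref{def:corner}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}
Dilations translate $x$, so (i) follows from Proposition \ref{prop:first}.

(ii) We use the following observation. If $A'=A^h$, then $dh=hA'-Ah$ and $h$ takes values in a compact group. So bounds on all derivatives of $A$ and $A'$ give bounds on all derivatives of $h$.

Suppose that $A$ has outgoing corner datum $z^+$. By (i) and its time reflection, the dilates of $A$ converge to $\sA_-(z^-)$ in one gauge and to $\sA_+(z^+)$ in another. By the observation and the Arzel\`a--Ascoli theorem, a sequence of the dilated transition functions converges in $C^\infty_{\mathrm{loc}}(\cR)$. The limit is a gauge equivalence between the two scale-invariant solutions.

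Conversely, suppose that $\sA_+(z^+)=\sA_-(z^-)^h$. On $|\tau|\le1$, all derivatives of $h$ in the coordinates $(\tau,x,\omega)$ are bounded. By Proposition \ref{prop:first}, the components of $A^h-\sA_+(z^+)$ are $\Oi(e^{-\lambda x})$ there. Keep this gauge on $\{t=0,\ r\ge v_0\}$, and extend it by parallel transport along outgoing radial null rays. After time reflection, we are in a gauge of the form required in Proposition \ref{prop:second}.

At $\tau=0$, the tuple $X$ consists of the pull-back of the connection to $\{t=0\}$ and of curvature components. It does not depend on how the gauge was extended. Proposition \ref{prop:second} therefore applies to $\Theta^*A$ with datum $(a^+,-f^+)$.

For uniqueness, let $\sA_-(z')=\sA_-(z)^h$. Both connections have zero $\tau$-component, so $\pp_\tau h=0$. Fix $x$ and let $\tau\to-\infty$ to obtain $z'=z^{h(x,\cdot)}$. Time reflection gives the same for $\sA_+$.

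(iii) This is the classical linear argument \cite{Her,CE}. Here $\sA_-(z^-)$ is a Maxwell field. Put $\zeta=\tanh\tau$. By \eqref{eq:system}, both $E$ and $B$ solve
\[
\pp_\zeta\big((1-\zeta^2)\pp_\zeta\psi\big)=\Delta\psi,
\]
and they are bounded at $\zeta=-1$. Their spherical harmonic components of degree $\ell$ are thus multiples of the Legendre polynomial $P_\ell(\zeta)$. So $E$ and $B$ are invariant under $(\tau,\omega)\mapsto(-\tau,-\omega)$.

Let $\mathcal I$ be total reflection of Minkowski space. Then
\[
-\mathcal I^*\sA_-(z^-)=\sA_+(-\Upsilon^*a^-,\,f^-\circ\Upsilon),
\]
and this field has the same $E$ and $B$ as $\sA_-(z^-)$. For the difference of the two fields, the equations for $\pp_\tau E$ and $\pp_\tau B$ show that $\beta$ is a harmonic one-form on $S$. Hence $\beta=0$. By time reflection, the other null component of the curvature vanishes too. The difference is therefore closed. Since $\cR$ is simply connected it is exact, and (ii) applies.

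(iv) For $\sA_-(z^-)$ we have $\alpha=-D\Phi$. So \eqref{eq:YM} and \eqref{eq:G} give
\begin{equation}\label{eq:higgs}
\pp_\tau\Phi=s^2E,\qquad \pp_\tau E=D^iD_i\Phi-[\Phi,E].
\end{equation}
Put $\mathcal E=\int_S|E|^2+s^{-2}(|D\Phi|^2+|\Phi|^2)$. Integration by parts gives
\[
\dot{\mathcal E}\le C\big(\sup\nolimits_S|\beta|+s+\max(\tanh\tau,0)\big)\mathcal E .
\]
The coefficient is integrable at $-\infty$, and $\mathcal E(-\infty)=\|f^-\|^2_{L^2}=0$. So $E$ vanishes identically for $\sA_-(z^-)$. By (ii), $f^+=0$. \qed

\section{Non-conservation of soft charges}\label{sec:violation}

\subsection{Spherical symmetry}
For $n\in\R^3$, let $T(n)\in\mathfrak{so}(3)$ be the matrix of $n\times\cdot$. Put
\[
K=T(\omega\times d\omega)=d\omega\,\omega^{\mathsf T}-\omega\,d\omega^{\mathsf T}.
\]
We use two colour profiles $\Lambda$, each with a constant $\kappa$:
\begin{equation}\label{eq:profiles}
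\Lambda=T(\omega),\quad\kappa=2;\qquad\qquad \Lambda=i\big(\omega\omega^{\mathsf T}-\tfrac13\mathbf 1_3\big),\quad\kappa=6 .
\end{equation}
In both cases, a computation in an orthonormal frame on $S$ gives
\[
[K,\Lambda]=d\Lambda,\qquad[\Lambda,d\Lambda]=K,\qquad\Delta\Lambda=[K^i,\nabla_i\Lambda]=-\kappa\Lambda .
\]
For the connection $(w-1)K$ on $S$, with $w$ constant on $S$, we obtain
\begin{gather*}
D\Lambda=w\,d\Lambda,\qquad D^iD_i\Lambda=-\kappa w^2\Lambda,\qquad D^iK_i=0,\\
B=(w^2-1)T(\omega),\qquad \epsilon^i{}_jD_iB=-w(w^2-1)K_j .
\end{gather*}

Let $w$ and $\phi$ be functions of $\zeta=\tanh\tau=t/r$. Dots denote derivatives in $\tau$, and primes derivatives in $\zeta$. Consider the scale-invariant connection
\begin{equation}\label{eq:ansatz}
A_*=\phi\,\Lambda\,d\sigma+(w-1)K .
\end{equation}
In the coordinates $(\tau,\sigma,\omega)$ of \eqref{eq:metric}, we have $F_{\tau\sigma}=\dot\phi\Lambda$, $F_{\tau i}=\dot wK_i$ and $F_{\sigma i}=-\phi D_i\Lambda$. In particular, $E=\phi'\Lambda$. The $\tau$-component of the Yang--Mills equations holds identically. The others are
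\[
\ddot w=-\phi^2w-s^2w(w^2-1),\qquad (s^{-2}\dot\phi)^{\textstyle\cdot}=-\kappa w^2\phi,
\]
or equivalently
\begin{equation}\label{eq:ode}
-\big((1-\zeta^2)w'\big)'+w=w^3+\frac{\phi^2w}{1-\zeta^2},\qquad -\phi''=\frac{\kappa\,w^2\phi}{1-\zeta^2}.
\end{equation}

Suppose that $\phi$, $w-w_0$ and $\phi'-\mu$ are $\Oi(e^{2\tau})$ as $\tau\to-\infty$, for some constants $w_0$ and $\mu$. The gauge transformation $\exp(\Lambda\int_{-\infty}^\tau\phi\,d\tau)$ then brings $A_*$ into the form of Definition \ref{def:corner}. By Remark \ref{rem:unique}, the result is
\begin{equation}\label{eq:identify}
\sA_-\big((w_0-1)K,\ \mu\Lambda\big),\qquad\text{with}\quad\Phi=\phi\Lambda .
\end{equation}

\begin{lemma}[The ground state]\label{lem:ground}
For $\kappa=6$, the system \eqref{eq:ode} has a solution $w,\phi\in C^\infty([-1,1])$ such that both functions are even, $\phi(\pm1)=0$, and $\mu:=\phi'(-1)>0$.
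\end{lemma}

\begin{proof}
Put
\[
Q_2=\int_{-1}^1\Big((1-\zeta^2)w'^2+w^2+\tfrac16\phi'^2\Big)d\zeta,\qquad Q_4=\int_{-1}^1\Big(w^4+\frac{2w^2\phi^2}{1-\zeta^2}\Big)d\zeta .
\]
The equations \eqref{eq:ode} are the Euler--Lagrange equations of $\frac12Q_2-\frac14Q_4$. We work with pairs of even functions such that $Q_2<\infty$ and $\phi(\pm1)=0$. Thus $\phi\in H^1_0(-1,1)$, and $w$ is an axisymmetric element of $H^1(S^2)$, with $\zeta$ as the height function.

\emph{Existence.} The embedding $H^1(S^2)\subset L^4$ is compact, and $\phi^2\le(1-\zeta^2)\int\phi'^2$. Weak convergence in $H^1_0$ implies pointwise convergence. By dominated convergence, $Q_4$ is therefore weakly sequentially continuous. So $Q_4/Q_2^2$ attains its positive maximum. Taking absolute values, we may assume that $w,\phi\ge0$ at the maximiser. Rescale it so that $Q_4=Q_2$. It is then critical for $\frac12Q_2-\frac14Q_4$ under even variations. Odd variations vanish by parity, so it solves \eqref{eq:ode} weakly.

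\emph{The flux is not zero.} We use the sharp Sobolev inequality on $S^2$ with its probability measure \cite{BV,Bec}:
\[
\|w\|_{L^4}^2\le\|\nabla w\|_{L^2}^2+\|w\|_{L^2}^2 .
\]
It says that $Q_4/Q_2^2\le\frac12$ whenever $\phi=0$. For $w=1$ and $\phi=1-\zeta^2$, however, $Q_2=\frac{22}9$ and $Q_4=\frac{14}3$. This gives $Q_4/Q_2^2>\frac12$. So $\phi\not\equiv0$ at the maximiser.

\emph{Smoothness.} On $S^2$, the first equation says that $(1-\Delta)w$ lies in every $L^p$ with $p<\infty$. So $w$ is continuous. The second equation then gives $\phi''=O((1-\zeta^2)^{-1/2})$. Thus $\phi\in C^1$, and $\chi=\phi/(1-\zeta^2)$ is continuous on $[-1,1]$. The weak equations now read
\[
\phi''=-6w^2\chi,\qquad(1-\zeta^2)w'=\int_{-1}^\zeta\big(w-w^3-(1-\zeta^2)\chi^2w\big),
\]
and the last integral vanishes at $\zeta=\pm1$. If $w,\chi\in C^m$, these identities give $\phi\in C^{m+2}$ and $w'\in C^m$. Hence $w,\chi\in C^{m+1}$, and by induction both are smooth.

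Finally, $\phi$ is concave, non-negative, not identically zero, and vanishes at $-1$. So $\phi'(-1)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:violation}}
Let $A_*$ be the connection \eqref{eq:ansatz} given by Lemma \ref{lem:ground}. Since $w$ and $\phi$ are even, $\Theta^*A_*=A_*$. So the electric field of $A_*$ vanishes at $t=0$. Multiply the pull-back of $A_*$ to $\{t=0\}$ by a cut-off that equals $0$ for $r\le\frac12$ and $1$ for $r\ge1$. With zero electric field, this gives smooth Cauchy data that satisfy the Gauss constraint. Their energy is finite because the curvature is $O(r^{-2})$.

Let $A$ be the global solution given by Theorem \ref{thm:CS}. It is gauge equivalent to $A_*$ on $\{r>|t|+1\}$. By \eqref{eq:identify} and time reflection, its corner data are
\[
a^\pm=(w(1)-1)K,\qquad f^-=\mu\Lambda,\qquad f^+=-\mu\Lambda .
\]
Since $\Upsilon^*K=K$, this proves (ii). The eigenvalues of $-i\Lambda$ on $\mathbb C^3$ are $\frac23,-\frac13,-\frac13$, which gives the traces. Dilations leave the corner data unchanged and scale the energy by any positive factor.

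It remains to prove (i). Near $\scri^+$, the functions $u$, $V=1/v$ and $\omega$ are smooth coordinates on the Einstein cylinder. In them
\[
\zeta=\frac{1+uV}{1-uV},\qquad \phi\,d\sigma=2\chi(\zeta)\,\frac{u\,dV-V\,du}{(1-uV)^2}.
\]
So $A_*$ extends smoothly to $\scri^+\cap\{u<0\}$. Its pull-back there is $a^+$, which is independent of $u$.

Consider the hyperboloid $t=\sqrt{1+r^2}-3$. Its closure in the cylinder is a compact spacelike ball whose boundary lies at $u=-3$ on $\scri^+$. Near that boundary, $A$ equals $A_*$ in a suitable gauge. The Cauchy data of $A$ are thus smooth on the closed ball.

Extend the ball slightly, and extend the connection and the tangential electric field smoothly to the added collar. The Gauss constraint is a linear ordinary differential equation for the normal electric field, and solving it extends that component as well. Apply Theorem \ref{thm:CS} on the domain of dependence of the larger open ball. This domain contains $i^+$ and $\scri^+\cap\{u\ge-3\}$, and the new solution agrees with $A$, up to gauge, in the future of the hyperboloid. So $A$ extends smoothly to $\scri^+\cup\{i^+\}$. Time reflection gives the extension to the past. \qed

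\section{Memory as an obstruction to scattering}\label{sec:obstruction}

In this section, fields are those of $\sA_-(z)$, and norms are taken on $S$. The obstruction is carried by the limit
\[
\Phi_\infty(z)=\lim_{\tau\to+\infty}\Phi(\tau).
\]

\begin{lemma}[Analyticity]\label{lem:analytic}
There is a ball about $0$ in $H^4\times H^3$ on which this limit exists in $H^2$. The map $z\mapsto\Phi$ is real analytic from this ball to $C([0,\infty],H^2)$.
\end{lemma}

\begin{proof}
The map $z\mapsto X^0\in H^3$ is polynomial. Equation \eqref{eq:duhamel} with $k=2$ is polynomial in $(X^0,Y)$. For a suitable $\tau_0$, it is a uniform contraction for $z$ in the unit ball. By the implicit function theorem, $X(\tau_0)\in H^2$ is analytic in $z$. It vanishes at $z=0$.

For $\tau\ge\tau_0$, use the unknown $\mathsf V=(\beta,\tilde E,\tilde B)$, where $\tilde E=sE$ and $\tilde B=sB$. The equations become
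\begin{equation}\label{eq:future}
\begin{gathered}
\pp_\tau\tilde E=-\tanh\tau\,\tilde E+sD^i\beta_i,\qquad \pp_\tau\tilde B=-\tanh\tau\,\tilde B+s\epsilon^{ij}D_i\beta_j,\\
\pp_\tau\beta_j=-2[\Phi,\beta_j]+s\,(D_j\tilde E+\epsilon^i{}_jD_i\tilde B),
\end{gathered}
\end{equation}
with $\hat A=\hat A(\tau_0)+\int_{\tau_0}^\tau\beta$ and $\Phi=\Phi(\tau_0)+\int_{\tau_0}^\tau s\tilde E$. The forward propagator of the linear part is uniformly bounded on $H^2$.

Give $\mathsf V$ the norm $\sup_{\tau\ge\tau_0}e^{-\tau/3}\|\mathsf V\|_{H^2}$. Then $\hat A=O(e^{\tau/3})$ and $\Phi\in C([\tau_0,\infty],H^2)$, and both depend linearly and continuously on $(X(\tau_0),\mathsf V)$. The nonlinear terms are $[\Phi,\beta]=O(e^{\tau/3})$ and terms of the form $s[\hat A,\mathsf V]=O(e^{-\tau/3})$. Their Duhamel integrals are $O(e^{\tau/3})$.

Thus $\mathsf V$ equals a bounded linear function of $X(\tau_0)$ plus a bounded quadratic function of $(X(\tau_0),\mathsf V)$. The implicit function theorem gives a solution that is analytic in small $X(\tau_0)$. For smooth $z$ it is the solution $\sA_-(z)$, by uniqueness.
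\end{proof}

Let $\mathcal B$ be the set of smooth data in this ball.

\begin{lemma}[Divergence of the flux]\label{lem:diverge}
Let $z\in\mathcal B$ and suppose that $|\Phi_\infty(z)|$ is not constant on $S$. Then there is $c>0$ such that $\|E(\tau)\|_{L^2}\ge c\tau$ for all large $\tau$.
\end{lemma}

\begin{proof}
Integrating by parts covariantly in \eqref{eq:future}, we find
\[
\frac12\frac d{d\tau}\|\mathsf V\|_{L^2}^2=-\tanh\tau\,\big(\|\tilde E\|_{L^2}^2+\|\tilde B\|_{L^2}^2\big).
\]
Hence $\int_1^\infty\|\tilde E\|_{L^2}^2\,d\tau<\infty$. From \eqref{eq:higgs},
\[
\frac d{d\tau}\int_S\langle\Phi,E\rangle=\|\tilde E\|_{L^2}^2-\|D\Phi\|_{L^2}^2 .
\]
By the Kato and Poincar\'e inequalities, $\|D\Phi\|_{L^2}$ is at least the $L^2$ distance from $|\Phi|$ to the constants. This distance has a positive limit. So $\int_S\langle\Phi,E\rangle\le-c'\tau$ for large $\tau$, with $c'>0$. Since $\Phi$ is bounded, the claim follows.
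\end{proof}

It remains to find one datum to which this lemma applies. Fix a subalgebra $\mathfrak{so}(3)\subset\fg$.

\begin{lemma}[Third order]\label{lem:third}
The Taylor expansion of $\Phi_\infty(0,\varepsilon T(\omega))$ at $\varepsilon=0$ begins with $\frac1{10}\varepsilon^3\,T(\omega)$.
\end{lemma}

\begin{proof}
Take $\kappa=2$ in \eqref{eq:ode}, and impose
\[
(w,\ \dot w,\ \phi,\ s^{-2}\dot\phi)\to(1,0,0,\varepsilon)\qquad\text{as }\tau\to-\infty .
\]
Picard iteration from $-\infty$ gives a solution that is analytic in $\varepsilon$ and converges at the rate $\Oi(e^{2\tau})$. It is global, because
\[
H=\dot w^2+w^2\phi^2+\tfrac12s^{-2}\dot\phi^2+\tfrac12s^2(w^2-1)^2
\]
satisfies $|\dot H|\le2H$. By \eqref{eq:identify}, $\Phi=\phi\,T(\omega)$.

The function $w$ is even in $\varepsilon$ and $\phi$ is odd. Write $w=1+\varepsilon^2w_2+\dots$ and $\phi=\varepsilon\phi_1+\varepsilon^3\phi_3+\dots$. At first order, $\phi_1=\frac12(1-\zeta^2)$. At second order,
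\[
-\big((1-\zeta^2)w_2'\big)'-2w_2=\tfrac14(1-\zeta^2),\qquad\text{so}\quad w_2=-\tfrac1{16}(1+\zeta)^2 .
\]
At third order, $\phi_3''+2\phi_3/(1-\zeta^2)=-2w_2$. The Wronskian $\phi_1\phi_3'-\phi_1'\phi_3$ vanishes at $\zeta=-1$ and has derivative $-2w_2\phi_1$. Its limit at $\zeta=1$ is
\[
\frac1{16}\int_{-1}^1(1+\zeta)^2(1-\zeta^2)\,d\zeta=\frac1{10}.
\]
Since $\phi_1\sim1-\zeta$, we obtain $(\phi_3/\phi_1)'\sim\frac1{10}(1-\zeta)^{-2}$. Therefore $\phi_3\to\frac1{10}$ and $\phi_1\to0$ as $\zeta\to1$. By Lemma \ref{lem:analytic}, taking Taylor coefficients commutes with this limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obstruction}}
Let $n_1,n_2,n_3$ be the standard basis of $\R^3$, and put $T_j=T(n_j)$. For $p\in\R^3$, consider the datum
\[
z_p=\Big(0,\ \sum\nolimits_jp_j\,\omega^jT_j\Big).
\]
The reflections in $\omega^1$ and $\omega^2$ fix $n_3$. By Remark \ref{rem:unique}, $\Phi_\infty(z_p)(n_3)$ is therefore even in $p_1$ and in $p_2$. Its cubic Taylor term has the form
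\[
p_3\,(p_1^2M_1+p_2^2M_2+p_3^2M_3),\qquad M_j\in\mathfrak{so}(3).
\]
For $p_1=p_2=0$ the datum is Abelian, so the solution is linear in $p_3$. Hence $M_3=0$. Lemma \ref{lem:third} then gives $M_1+M_2=\frac1{10}T_3$. Exchanging the indices $1$ and $2$ if necessary, we may assume $M_1\ne0$.

Take $p=(\varepsilon,0,\varepsilon)$ with $\varepsilon\ne0$ small. Then $\Phi_\infty(z_p)(n_3)\ne0$. The datum $z_p$ has two symmetries that fix the point $n_2$:
\begin{itemize}
\item reflection in $\omega^1$, combined with the inner automorphism that reverses $T_1$ and $T_2$;
\item reflection in $\omega^3$, combined with the inner automorphism that reverses $T_2$ and $T_3$.
\end{itemize}
Only $0\in\mathfrak{so}(3)$ is fixed by both automorphisms. So $\Phi_\infty(z_p)(n_2)=0$.

Since $H^2(S)\subset C^0(S)$, the function
\[
\mathsf O(z)=|\Phi_\infty(z)(n_3)|^2-|\Phi_\infty(z)(n_2)|^2
\]
is analytic. We have just shown that $\mathsf O(z_p)\ne0$. Put $\mathcal U=\{z\in\mathcal B:\mathsf O(z)\ne0\}$, which is open. On the segment from any $z\in\mathcal B$ to $z_p$, the zeros of $\mathsf O$ are isolated. This segment lies in $\{a=0\}$ if $z$ does. That proves (i).

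For $z\in\mathcal U$, Lemma \ref{lem:diverge} gives $\|E(\tau)\|_{L^2}\ge c\tau$ for $\sA_-(z)$. Theorem \ref{thm:law}(i) transfers this bound to every solution with incoming corner datum $z$. Finally, $|E|$ is bounded as $\tau\to+\infty$ for every $\sA_+(z^+)$. By Theorem \ref{thm:law}(ii), there is no outgoing corner datum. \qed

\appendix

\section{Proof of Proposition \ref{prop:data}}\label{app:data}

\subsection*{Existence}
For each integer $n\ge1$, multiply $(\sa,\se)$ by a cut-off that equals $1$ for $x\le n$ and $0$ for $x\ge n+1$. Lemma \ref{lem:fuchs} gives a solution of \eqref{eq:system} on $\tau\le\tau_n$. It solves the Yang--Mills equations for $x<n$.

Let $Y$ be the difference of two of these solutions, and suppose that their data agree for $x\le x_2$. Apply Lemma \ref{lem:energy} with $k=\lambda=0$ on $(-\infty,x_2]$. It gives $\frac d{d\tau}\|Y\|_0^2\le Ce^\tau\|Y\|_0^2$, while $\|Y\|_0\to0$ as $\tau\to-\infty$. So $Y=0$ for $x\le x_2$. Comparison with the zero solution shows in the same way that each solution vanishes for $x\le0$. Together they define a solution on the open set
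\[
\mathcal N=\{v<1\}\cup\bigcup_n\{x<n,\ \tau<\tau_n\},
\]
which contains its own causal past.

Choose a smooth function $m$ on $[0,\infty)$ with $m(r)=r$ near $0$, $0<m'\le1$ and $m\to\infty$. The hypersurface $\Sigma=\{v=m(r)\}$ is a smooth spacelike Cauchy surface of Minkowski space. On it, $\tau=\frac12\log\big(m/(2r-m)\big)$. So $\Sigma\subset\mathcal N$ if $m$ grows slowly enough.

Theorem \ref{thm:CS} gives a global solution that agrees with ours, up to gauge, in the past of $\Sigma$. Parallel transport along $\pp_\tau$ extends our gauge to $\{u<0,\ v\ge1\}$. By Lemma \ref{lem:fuchs}, Definition \ref{def:corner} holds with $\delta=1$. By Proposition \ref{prop:first}, the curvature at $t=0$ is $O(r^{-2})$, so the energy is finite.

\subsection*{Reaching a given corner datum}
Let $z=(a,f)$. Continue $\sa$ beyond $v_1$ so that it returns to $0$, stays there on a long interval, and then moves to $a$. It suffices to change the final value of $\se$ by an arbitrary element of $C^\infty(S,\fg)$, by inserting pulses into that interval.

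Take one-forms $b,b'\in\Omega^1(S,\fg)$ and compactly supported functions $\vartheta_1,\vartheta_2$ with $\int\vartheta_1\pp_v\vartheta_2\,dv=\frac12$. By \eqref{eq:gauss}, the pulse $\sa=\vartheta_1(v)b+\vartheta_2(v)b'$ changes $\se$ by $-[b^i,b'_i]$. Pulses with disjoint supports contribute additively.

Let $\xi,\xi'\in\fg$ and $\psi\in C^\infty(S)$. Use the three pulses with $b=\xi\,d\omega^j$ and $b'=\psi\,\xi'\,d\omega^j$, for $j=1,2,3$. Since $\sum_j|d\omega^j|^2=2$, they change $\se$ by $-2\psi[\xi,\xi']$. As $\fg=[\fg,\fg]$, every element of $C^\infty(S,\fg)$ is a finite sum of such terms. \qed

\section{Summary of notations}

\begin{center}
\begin{tabular}{p{2.7cm}p{8.8cm}}
$\cR$, $\tau$, $x$, $\sigma$, $s$ & The exterior of the light cone, its coordinates, and $s=1/\cosh\tau$.\\
$E$, $B$ & Radial electric and magnetic fields, multiplied by $r^2$.\\
$(\sa,\se)$ & Ashtekar--Streubel field and electric flux on $\scri^-$.\\
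$z=(a,f)\in\mathcal Q$ & A corner datum (Definition \ref{def:corner}).\\
$\sA_\mp(z)$ & The scale-invariant solution with incoming or outgoing corner datum $z$.\\
$X$, $\Pi$ & The tuple $(\hat A,\Phi,E,B,q)$ and the projection onto $q$.\\
$\Upsilon$, $\Theta$ & The antipodal map and time reflection.\\
$\Phi_\infty(z)$ & The future limit of the scalar $\Phi$ of $\sA_-(z)$.
\end{tabular}
\end{center}

\end{document}
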